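# Coherence for duality involutions holds exactly up to dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shulman proved that every bicategory with a weak duality involution is equivalent to a 2-category with a strict one. We determine how far this theorem extends. Let a group $G$ act weakly on a strict $n$-category, each element reversing the cells in some prescribed set of dimensions. We prove that the $n$-category and the action can always be made strict simultaneously if and only if $n\le 3$ or $G$ is trivial. For $n\le3$ the strictification is homotopically unique and extends to morphisms. Arbitrary tricategories with such actions strictify to Gray-categories with strict actions. The positive result rests on the theorem that strict 3-categories form a *full* sub-∞-category of weak 3-categories. The negative result comes from a cup square.

## 1. Introduction

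### Previous results

Shulman [Sh, Theorem 1.1] proved that a bicategory with a weak duality involution $\mathcal A^{\mathrm{co}}\to\mathcal A$ is biequivalent, compatibly with the involutions, to a 2-category with a strict duality involution. He also proposed duality involutions on Gray-categories and strict $n$-categories, but strictified fully weak involutions only in dimension two.

The strongest related results I know of are these.

* Bernaschini, Galindo and Mombelli [BGM, Theorem 3.1] strictify covariant weak actions of arbitrary groups on 2-categories. This extends Galindo's theorem for monoidal categories [Gal].
* Buhné [Buh] strictifies locally strict trihomomorphisms into cocomplete Gray-categories. This applies to covariant diagrams of 2-categories.
* Barrett, Meusburger and Schaumann [BMS] strictify a different structure in dimension three, namely duals of 1- and 2-cells. Their output is again a Gray-category.
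* General rectification theorems [Ber, Bal, Har] strictify actions that are already coherent *within a given model category*.

The last results leave open the question for strict $n$-categories with $n\ge3$. A weak action is made of weak functors and weak transformations, which need not come from the homotopy theory of strict $n$-categories.

### Definitions

Fix $n\geq1$ and put $\Gamma=(\mathbb Z/2)^n$. For $\varepsilon\in\Gamma$, the dual $A^\varepsilon$ of an $n$-category $A$ reverses the $k$-cells for those $k$ with $\varepsilon_k=1$. A *variance* on a group $G$ is a homomorphism $\chi:G\to\Gamma$.

A **strict $\chi$-action** on a strict $n$-category or Gray-category $A$ consists of strict functors
$$a_g:A^{\chi(g)}\to A,\qquad a_1=\mathrm{id},\qquad a_{gh}=a_g\circ (a_h)^{\chi(g)} .$$
With strictly equivariant strict functors, these form categories $\mathrm{Str}_n^\chi$ and $\mathrm{GrayCat}^\chi$. We write $M_\infty$ for the ∞-category obtained from a category $M$ by inverting its weak equivalences. An equivariant functor is a weak equivalence if its underlying functor is one.

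Let $\mathcal W_n$ be the ∞-category of weak $n$-categories, that is, of $(n,n)$-categories. The group $\Gamma$ acts on it. A **weak $\chi$-action** is a homotopy fixed point for the resulting action of $G$. This is the standard notion, called a *$G$-volutive* structure in [F+, §3]. Weak $n$-categories with weak $\chi$-action form an ∞-category $\mathcal W_n^\chi$. A *duality involution* is the case $G=\mathbb Z/2$.

For comparison with [Sh], take $n=2$ and $G=\mathbb Z/2$, with the generator reversing 2-cells. The cells of $BG=\mathbb{RP}^\infty$ in dimensions $0,\dots,4$ then contribute a bicategory, the pseudofunctor $(-)^\circ$, the equivalence $\mathfrak y$, the modification $\zeta$, and the axiom of [Sh, Definition 2.1]. Higher cells contribute nothing, since the space of bicategories is a 3-type. This dictionary is not used in the proofs.

A weak $n$-category is **strictifiable** if it is equivalent to a strict one. This is automatic for $n\le2$, but not for $n=3$ [GPS]. It is plainly necessary for strictifying an action.

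### Results

**Theorem A.** *Let $G$ be any group and $\chi:G\to(\mathbb Z/2)^n$ any variance.*

1. *If $n\le3$, every strictifiable weak $n$-category with a weak $\chi$-action is equivariantly equivalent to a strict $n$-category with a strict $\chi$-action. More precisely, the functor*
$$(\mathrm{Str}_n^\chi)_\infty\longrightarrow\mathcal W_n^\chi$$
*is fully faithful, and its essential image consists of all objects whose underlying weak $n$-category is strictifiable.*
2. *If $n=3$, there is an equivalence $(\mathrm{GrayCat}^\chi)_\infty\simeq\mathcal W_3^\chi$. Thus every weak 3-category with a weak $\chi$-action is equivariantly equivalent to a Gray-category with a strict $\chi$-action.*
3. *If $n\ge4$ and $G\ne1$, some strict $n$-category carries a weak $\chi$-action that is not equivalent to a strict $\chi$-action on any strict $n$-category.*

Shulman's theorem corresponds to essential surjectivity in (1) for $n=2$, $G=\mathbb Z/2$ and one variance. Full faithfulness adds that equivariant weak functors, and all invertible higher cells between them, also strictify. In particular, the space of strictifications is contractible. We prove (1) and (2) with any small category in place of $G$, so they also cover monoids.

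**Theorem B.** *The functor $(\mathrm{Str}_n)_\infty\to\mathcal W_n$ is fully faithful if and only if $n\le3$.*

The main new results are the case $n=3$ of Theorems A(1) and B, and the sharpness statement A(3). Theorem B is known for $n\le2$. Theorem A(2), and A(1) for $n\le2$, follow by combining known rectification results, as we show in §4.

## 2. Background

We use the following known facts.

**(F1) Weak $n$-categories** [BSP, GH, Hau]. The ∞-category $\mathcal C_n$ of $(\infty,n)$-categories is presentable. It is modelled by complete $n$-fold Segal spaces, by $\Theta_n$-spaces, and by iterated enrichment. The group $\Gamma$ acts by reversing the simplicial directions. The full subcategory $\mathcal W_n$ consists of the ∞-categories enriched in $\mathcal W_{n-1}$, starting from $\mathcal W_0=\mathrm{Set}$.

Spaces form a $\Gamma$-stable full subcategory of $\mathcal C_n$. The reflection $X\mapsto|X|$ onto it is geometric realization, which preserves finite products. The ∞-category of spaces has a contractible space of autoequivalences, so $\Gamma$ acts on it trivially, in a canonical way. This has three consequences:

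* There are natural equivalences $|X|\simeq|X^\varepsilon|$.
* A weak $\chi$-action on a space is an ordinary homotopy coherent $G$-action.
* A weak $\chi$-action on $X$ induces one on $|X|$, and $X\to|X|$ is equivariant.

**(F2) Strict $n$-categories.** The multisimplicial nerve followed by completion gives a $\Gamma$-equivariant functor $\iota:\mathrm{Str}_n\to\mathcal W_n$. Equivalently, one applies $\iota$ to the hom-objects and then completes. It preserves finite products and coproducts. The equivalence classes of objects of $\iota A$ are those of $A$, and its hom-objects are the $\iota A(a,b)$. We abbreviate $|\iota A|$ to $|A|$.

By [LMW], $\mathrm{Str}_n$ is a combinatorial model category in which every object is fibrant. The weak equivalences are the essentially surjective functors that are weak equivalences on hom-objects. These are exactly the maps inverted by $\iota$. The trivial fibrations are the functors that are surjective on objects, surjective on $k$-cells with given boundary for $0<k<n$, and bijective on $n$-cells with given boundary.

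**(F3) Gray-categories** [GPS, Gur]. A Gray-category $C$ has hom-2-categories $C(x,y)$. We write $\cdot$ for composition along 1-cells and $\circ$ for composition along 2-cells. Whiskering by 1-cells on either side is 2-functorial, associative and unital.

For 2-cells $\alpha:f\Rightarrow f'$ from $x$ to $y$ and $\beta:g\Rightarrow g'$ from $y$ to $z$, there is an invertible *interchanger*
$$\Sigma_{\beta,\alpha}:\ \beta f'\cdot g\alpha\ \Rrightarrow\ g'\alpha\cdot\beta f .$$
The interchangers satisfy coherence axioms, including naturality in 3-cells $\Phi:\alpha\Rrightarrow\alpha'$ and $\Psi:\beta\Rrightarrow\beta'$:
$$\Sigma_{\beta',\alpha'}\circ(\Psi f'\cdot g\Phi)=(g'\Phi\cdot\Psi f)\circ\Sigma_{\beta,\alpha}.\tag{2.1}$$
Strict 3-categories are the Gray-categories whose interchangers are identities.

By Lack [La2], $\mathrm{GrayCat}$ is a combinatorial model category in which every object is fibrant. Its weak equivalences are the triequivalences, and its trivial fibrations have the description in (F2). So the full inclusion $\mathrm{Str}_3\subset\mathrm{GrayCat}$ preserves and reflects weak equivalences and trivial fibrations. It has a left adjoint $L$, which therefore preserves cofibrations.

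The group $(\mathbb Z/2)^3$ acts strictly on $\mathrm{GrayCat}$. Each generator reverses the cells of one dimension and replaces the interchangers by their inverses. This action preserves weak equivalences and trivial fibrations, hence the model structure.

**(F4) Rectification of enrichment** [Hau]. If $V$ is a left proper, tractable, biclosed monoidal model category with cofibrant unit satisfying the monoid axiom, then $V$-categories with their Dwyer–Kan equivalences present $V_\infty$-enriched ∞-categories. Taking $V=\mathrm{Set}$ and $V=\mathrm{Cat}$ shows that $\iota$ induces $(\mathrm{Str}_n)_\infty\simeq\mathcal W_n$ for $n\le2$.

The theorem also applies to $\mathrm{Str}_2$ with the Gray tensor product $\otimes$. This is a proper monoidal model category whose generating cofibrations have cofibrant domains [La1]. The comparison $A\otimes B\to A\times B$ is always a biequivalence [La1, Gur].

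For the monoid axiom, note that all objects are fibrant. Every trivial cofibration is therefore the inclusion of a strong deformation retract, with homotopy parametrized by a cylinder on the unit. Such inclusions are biequivalences and are stable under tensoring and pushout. Biequivalences are closed under transfinite composition, so the axiom follows.

The comparison maps make the identity a lax monoidal functor $(\mathrm{Str}_2,\times)\to(\mathrm{Str}_2,\otimes)$, which becomes a monoidal equivalence after localization. Change of enrichment along it is the inclusion $\mathrm{Str}_3\subset\mathrm{GrayCat}$. We obtain an equivalence
$$\kappa:\mathrm{GrayCat}_\infty\xrightarrow{\ \sim\ }\mathcal W_3,\qquad \kappa|_{\mathrm{Str}_3}\simeq\iota.\tag{2.2}$$

**(F5) Mapping spaces** [DK]. In a model category $M$, let $X^\bullet\to X$ be a cosimplicial resolution, meaning a Reedy cofibrant replacement of the constant cosimplicial object. If $Y$ is fibrant, the canonical map
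$$|\mathrm{Hom}_M(X^\bullet,Y)|\longrightarrow|\mathrm{Map}_{M_\infty}(X^\bullet,Y)|\simeq\mathrm{Map}_{M_\infty}(X,Y)$$
is an equivalence.

## 3. Strict 3-categories are full among weak ones

For a Gray-category $C$, let $N$ be the smallest class of 3-cells that contains the identity 3-cells, the interchangers and their inverses, and is closed under $\circ$, $\cdot$ and whiskering by 1-cells. Every member of $N$ is invertible, with inverse in $N$.

Call $C$ **unbraided** if every endomorphism in $N$ is an identity. Equivalently, any two parallel members of $N$ are equal.

**Lemma 3.1.** *If there is a weak equivalence $F:C\to D$ with $D$ a strict 3-category, then $C$ is unbraided.*

*Proof.* The functor $F$ sends interchangers, and hence all of $N$, to identities. If $\nu:\alpha\Rrightarrow\alpha$ lies in $N$, then $F\nu=F1_\alpha$. A weak equivalence is injective on 3-cells with given boundary, so $\nu=1_\alpha$. ∎

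The next proof collapses a system of unique coherence cells. This is a familiar device; see [Gut] for its use in passing from tricategories to Gray-categories.

**Lemma 3.2.** *If $C$ is unbraided, the unit $C\to LC$ is a trivial fibration.*

*Proof.* We construct $LC$ as a quotient $\bar C$ with the same objects and 1-cells as $C$.

For 2-cells, put $\alpha\sim\alpha'$ if $N$ contains a 3-cell $\alpha\Rrightarrow\alpha'$. This 3-cell is then unique, and we call it $\nu_{\alpha,\alpha'}$. For 3-cells $\Phi:\alpha\Rrightarrow\beta$ and $\Phi':\alpha'\Rrightarrow\beta'$, put $\Phi\sim\Phi'$ if $\alpha\sim\alpha'$, $\beta\sim\beta'$ and
$$\nu_{\beta,\beta'}\circ\Phi=\Phi'\circ\nu_{\alpha,\alpha'} .$$
Uniqueness gives $\nu_{\alpha,\alpha}=1$ and $\nu_{\alpha',\alpha''}\circ\nu_{\alpha,\alpha'}=\nu_{\alpha,\alpha''}$. So both relations are equivalence relations. Their classes are the 2-cells and 3-cells of $\bar C$. Conjugating by the $\nu$'s shows:

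> $(*)$ For fixed 2-cells $\alpha,\beta$ of $C$, every 3-cell $[\alpha]\Rrightarrow[\beta]$ of $\bar C$ has exactly one representative $\alpha\Rrightarrow\beta$.

To compose $[\alpha]\Rrightarrow[\beta]\Rrightarrow[\gamma]$, choose $\alpha,\beta,\gamma$ and compose the representatives given by $(*)$. Changing $\beta$ inserts a cell $\nu$ next to its inverse. Changing $\alpha$ or $\gamma$ gives an equivalent composite. Thus $\circ$ is well defined on $\bar C$.

The operation $\cdot$ and whiskering by 1-cells preserve $N$ and are functorial for $\circ$. They therefore respect both relations. Hence each $\bar C(x,y)$ is a 2-category, and whiskering descends to associative and unital 2-functors.

Since the interchangers lie in $N$, equation (2.1) gives the following equalities in $\bar C$:
$$\beta f'\cdot g\alpha=g'\alpha\cdot\beta f,\qquad \Psi f'\cdot g\Phi=g'\Phi\cdot\Psi f.\tag{3.1}$$
Define $\beta*\alpha$ and $\Psi*\Phi$ to be these common values. The operation $*$ preserves identities and $\circ$. It also preserves $\cdot$. Indeed, let $\Phi'$ and $\Psi'$ be 3-cells between 2-cells $f'\Rightarrow f''$ and $g'\Rightarrow g''$ respectively. Then (3.1) gives
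$$(\Psi'\cdot\Psi)*(\Phi'\cdot\Phi)=\Psi'f''\cdot\Psi f''\cdot g\Phi'\cdot g\Phi=\Psi'f''\cdot g'\Phi'\cdot\Psi f'\cdot g\Phi=(\Psi'*\Phi')\cdot(\Psi*\Phi).$$
So $*$ is a 2-functor $\bar C(y,z)\times\bar C(x,y)\to\bar C(x,z)$. It is unital. It is associative because, for a 3-cell $\Xi$ between 2-cells $h\Rightarrow h'$, both bracketings of $\Xi*\Psi*\Phi$ equal $\Xi g'f'\cdot h\Psi f'\cdot hg\Phi$.

Thus $\bar C$ is a strict 3-category and $C\to\bar C$ is a Gray-functor. Any Gray-functor from $C$ to a strict 3-category sends $N$ to identities, so it factors uniquely through $\bar C$. Hence $\bar C=LC$.

The unit is bijective on objects and 1-cells, and surjective on 2-cells with given boundary. By $(*)$ it is bijective on 3-cells with given boundary. ∎

**Theorem 3.3.** *The functor $(\mathrm{Str}_3)_\infty\to\mathrm{GrayCat}_\infty$ is fully faithful. A cofibrant Gray-category lies in its essential image if and only if it is unbraided.*

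*Proof.* Let $A$ and $D$ be strict 3-categories. Choose a cosimplicial resolution $C^\bullet\to A$ in $\mathrm{GrayCat}$.

Each $C^k\to A$ is a weak equivalence with strict target. By Lemmas 3.1 and 3.2, each $C^k\to LC^k$ is a weak equivalence. By two-out-of-three, so is each $LC^k\to A$. Since $L$ preserves colimits and cofibrations, $LC^\bullet$ is Reedy cofibrant. Thus $LC^\bullet\to A$ is a cosimplicial resolution in $\mathrm{Str}_3$.

The inclusion, followed by restriction along $C^\bullet\to LC^\bullet$, gives a commutative square
$$\begin{array}{ccc}
|\mathrm{Hom}_{\mathrm{Str}_3}(LC^\bullet,D)|&\longrightarrow&|\mathrm{Map}_{(\mathrm{Str}_3)_\infty}(LC^\bullet,D)|\\
\downarrow&&\downarrow\\
|\mathrm{Hom}_{\mathrm{GrayCat}}(C^\bullet,D)|&\longrightarrow&|\mathrm{Map}_{\mathrm{GrayCat}_\infty}(C^\bullet,D)|.
\end{array}$$
The left map is an isomorphism by adjunction. The horizontal maps are equivalences by (F5), since $D$ is fibrant in both model categories. The map $C^\bullet\to LC^\bullet$ lies over $A$, so the right map is identified with
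$$\mathrm{Map}_{(\mathrm{Str}_3)_\infty}(A,D)\to\mathrm{Map}_{\mathrm{GrayCat}_\infty}(A,D).$$
This proves full faithfulness.

An unbraided Gray-category is in the essential image by Lemma 3.2. Conversely, suppose a cofibrant $C$ is equivalent to a strict $D$ in $\mathrm{GrayCat}_\infty$. As $D$ is fibrant, the equivalence is represented by a weak equivalence $C\to D$, and Lemma 3.1 applies. ∎

Together with (F4), this proves Theorem B for $n\le3$.

## 4. Coherence in dimensions at most three

Let $I$ be a small category and $\chi:I\to B\Gamma$ a functor. For an ∞-category $\mathcal M$ with $\Gamma$-action, let $\mathcal M^\chi$ be the ∞-category of sections of the cocartesian fibration classified by
$$I\to B\Gamma\to\mathrm{Cat}_\infty .$$
When $I=BG$, this is the ∞-category of homotopy fixed points [HTT, 3.3.3.2].

For an ordinary category $M$ with a strict $\Gamma$-action, an object of $M^\chi$ consists of objects $A_i$ and maps $a_u:A_i^{\chi(u)}\to A_j$ for $u:i\to j$. They satisfy $a_{\mathrm{id}}=\mathrm{id}$ and $a_{vu}=a_v\circ(a_u)^{\chi(v)}$. So the notation agrees with §1.

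The next proposition is a case of the known rectification results [Ber, Bal, Har]. We include a proof by Lurie's monadicity method.

**Proposition 4.1.** *Let $\Gamma$ act strictly on a combinatorial model category $M$, preserving the model structure. Then the canonical functor $T:(M^\chi)_\infty\to(M_\infty)^\chi$ is an equivalence.*

*Proof.* The forgetful functor $U:M^\chi\to M^{\mathrm{ob}\,I}$ has a left adjoint $F$ and a right adjoint $J$, given by
$$(FX)_j=\coprod_{u:i\to j}X_i^{\chi(u)},\qquad (JX)_i=\prod_{u:i\to j}X_j^{\chi(u)} .$$
The category $M^\chi$ has a combinatorial model structure in which $U$ creates weak equivalences and fibrations [Bar]. Thus $U$ is right Quillen. The formula shows that $J$ preserves fibrations and trivial fibrations, so $U$ is also left Quillen.

Localizations of model categories are cocomplete, Quillen adjunctions induce adjunctions between them, and localization commutes with products of model categories [Cis, Chapter 7]. Hence
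$$U_\infty:(M^\chi)_\infty\to(M_\infty)^{\mathrm{ob}\,I}$$
preserves colimits and has the derived functor $\mathbb LF$ as a left adjoint. It is conservative because $U$ creates weak equivalences.

The forgetful functor $U':(M_\infty)^\chi\to(M_\infty)^{\mathrm{ob}\,I}$ is also conservative. The transition functors are equivalences, so colimits of sections exist and are computed pointwise. The functor $U'$ has a left adjoint $F'$ given by relative left Kan extension [HTT, §4.3]. It is described by the same formula as $F$, with coproducts taken in $M_\infty$.

We have $U'T\simeq U_\infty$. The comparison theorem [HA, 4.7.3.16] says that a functor between two conservative right adjoints that preserve geometric realizations is an equivalence if it preserves free objects. So it suffices to show that the canonical map $F'X\to T\,\mathbb LF X$ is an equivalence.

Represent $X$ by a family of cofibrant objects. At $j\in I$, the map in question compares the coproduct of the $X_i^{\chi(u)}$ in $M_\infty$ with their coproduct in $M$. It is an equivalence, since coproducts of cofibrant objects are homotopy coproducts. ∎

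**Proof of Theorem A(1).** The functor factors as
$$(\mathrm{Str}_n^\chi)_\infty\xrightarrow{\ T\ }\big((\mathrm{Str}_n)_\infty\big)^\chi\longrightarrow\mathcal W_n^\chi .$$
The first map is an equivalence by Proposition 4.1.

For $n\le3$, the equivariant functor $(\mathrm{Str}_n)_\infty\to\mathcal W_n$ is fully faithful by §3. It is therefore an equivariant equivalence onto the $\Gamma$-stable full subcategory of strictifiable objects. So the second map is an equivalence onto the full subcategory of sections whose values are strictifiable. ∎

**Proof of Theorem A(2).** By Proposition 4.1, it suffices to make the equivalence $\kappa$ of (2.2) equivariant.

Let $\Theta\subset\mathrm{Str}_3$ be the closure of $\Theta_3$ under isomorphism. It is $\Gamma$-stable. The functors $\Theta\to\mathrm{GrayCat}_\infty$ and $\Theta\to\mathcal W_3$ are equivariant. Hence so are the restricted Yoneda functors
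$$\mathrm{GrayCat}_\infty\longrightarrow\mathrm{Fun}(\Theta^{\mathrm{op}},\mathrm{Spaces})\longleftarrow\mathcal W_3 .$$
The right functor is fully faithful by the $\Theta_3$-space model. By (2.2), the left functor is, non-equivariantly, the right one composed with $\kappa$. So both are fully faithful with the same essential image. Each is then an equivariant equivalence onto that image, which makes $\kappa$ equivariant. ∎

The passage from Gray-categories to strict 3-categories can be stated without ∞-categories.

**Corollary 4.2.** *Let $C$ be a Gray-category with a strict $\chi$-action. Suppose that, ignoring the action, $C$ is triequivalent to a strict 3-category. Then there are strictly equivariant trivial fibrations $C\leftarrow C'\to D$, where $D$ is a strict 3-category with a strict $\chi$-action.*

*Proof.* Choose a trivial fibration $C'\to C$ in $\mathrm{GrayCat}^\chi$ with cofibrant source. Since $U$ is left Quillen, $C'$ is a cofibrant Gray-category. It is unbraided by Theorem 3.3. The class $N$ is preserved by Gray-functors and by all dualities, so the action descends to $D=LC'$. Lemma 3.2 finishes the proof. ∎

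There is also a version of Galindo's theorem one dimension higher. Regard a monoidal bicategory as a pointed weak 3-category in which all objects are equivalent [GH, §6.3]. The first factor of $\Gamma$ then reverses the tensor product.

**Corollary 4.3.** *Every monoidal bicategory with a weak $\chi$-action is equivalent to a Gray monoid with a strict $\chi$-action. If the underlying monoidal bicategory is equivalent to a monoid in $(\mathrm{Str}_2,\times)$, the Gray monoid can be taken to be such a monoid.*

*Proof.* Let $M$ be $\mathrm{GrayCat}$ or $\mathrm{Str}_3$. Its terminal object $1$ is cofibrant and $\Gamma$-fixed. Hence $(M_{1/})_\infty\simeq(M_\infty)_{1/}$ equivariantly [Cis, §7.6]. A fully faithful functor preserving terminal objects remains fully faithful on pointed objects.

The two proofs above therefore apply to $M_{1/}$. They give a strict action fixing a base object. Restrict to the full subcategory on that object. ∎

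## 5. Failure in every dimension above three

Let $n\ge4$ and $G\neq1$. Choose a nontrivial cyclic subgroup $H=\langle h\rangle\subset G$. Put $R=\mathbb Z/m$ if $h$ has finite order $m$, and $R=\mathbb Z$ otherwise.

For a commutative monoid $Q$, let $B^kQ$ be the strict higher category with one cell in each dimension below $k$, with $Q$ as its $k$-cells, and with only identities above. It is equal to each of its duals. Define strict $n$-categories
$$P=B^2\mathbb N,\qquad S=P\times B^4R .$$

By the Eckmann–Hilton argument, $P$ is freely generated by an object $a$ and a 2-cell $1_a\Rightarrow1_a$. So $P$ is cofibrant. Its realization is the double bar construction on $\mathbb N$. Since $B\mathbb N\simeq B\mathbb Z$ as spaces, $|P|\simeq K(\mathbb Z,2)$. These two features of $P$ were observed by Ara and Maltsiniotis; see [Gue].

Also $\iota B^4R$ is the space $K(R,4)$. Hence $|S|\simeq K(\mathbb Z,2)\times K(R,4)$, and
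$$H^4(|S|;R)=R\,x^2\oplus R\,y,$$
where $x$ and $y$ are the fundamental classes of the two factors.

For a simply connected space $Z$, let
$$D(Z)=\ker\big(H^4(Z;R)\to\mathrm{Hom}(\pi_4Z,R)\big).$$
This subgroup is preserved by homotopy equivalences, and $D(|S|)=R\,x^2$.

We will show that $D$ has an invariant complement for every strict action on every strict model of $\iota S$. We will then construct a weak action for which it has none.

### All strict models agree

The reduction to one object and one 1-cell in the next proof follows Simpson [Si].

**Lemma 5.1.** *If $A$ is a strict $n$-category with $\iota A\simeq\iota S$, then $A$ and $S$ are joined by a zigzag of weak equivalences in $\mathrm{Str}_n$.*

*Proof.* Choose an object $a$ of $A$ and let $E=\mathrm{Hom}_A(1_a,1_a)$. The following properties hold for $S$ and are invariant under equivalence in $\mathcal W_n$. By (F2), they hold for $A$.

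* **(i)** Any two objects are equivalent, and so are any two parallel 1-cells.
* **(ii)** The equivalence classes of objects of $E$ form a monoid isomorphic to $\mathbb N$ under composition. Composition with any object of $E$ induces weak equivalences on the hom-objects of $E$.
* **(iii)** Every 3-cell is an equivalence, and any two parallel 3-cells are equivalent.
* **(iv)** For parallel 3-cells $u,v$, the $(n-4)$-category $\mathrm{Hom}_A(u,v)$ is equivalent to a set. For $u=v$ this set is a monoid isomorphic to $(R,+)$.

If $n>4$, form the quotient $A\to\tau A$ that identifies 4-cells joined by a zigzag of 5-cells and has only identities above dimension 4. It is bijective on cells of dimension at most 3. By (iv), it is a weak equivalence on each $\mathrm{Hom}_A(u,v)$. So it is a weak equivalence, and we may assume that $A$ has only identities above dimension 4.

Now $E$ is a strict 2-category. By the Eckmann–Hilton argument, composition makes it a strictly commutative monoid in $(\mathrm{Str}_2,\times)$. Write this monoid additively, with unit object $0$.

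By (iv), the endomorphisms of the 1-cell $1_0$ of $E$ form a group isomorphic to $R$. On this group, addition agrees with composition, again by Eckmann–Hilton. This gives an inclusion of monoids $B^2R\to E$. By (iii), all objects of the category $E(0,0)$ are isomorphic, so the inclusion is an equivalence on hom-categories.

Choose an object $e\in E$ representing $1\in\mathbb N$. Since $E$ is commutative,
$$\varphi:\mathbb N\times B^2R\to E,\qquad (k,z)\mapsto ke+z$$
is a strict homomorphism of monoids in $\mathrm{Str}_2$. By (ii), it is essentially surjective and is an equivalence on the endomorphism category of each object $k$. For $k\ne l$, the category $E(ke,le)$ is empty by (ii) and (iii). So $\varphi$ is a weak equivalence.

Delooping $\varphi$ twice gives a strict functor $S\to A$ with image on the object $a$ and the 1-cell $1_a$. It is a weak equivalence by (i). ∎

### An invariant of strict actions

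For any strict $n$-category $A$, define
$$\Lambda(A)=\{c\in H^4(|A|;R)\ :\ s^*c=0\text{ for every strict functor }s:P\to A\}.$$

**Lemma 5.2.**

1. *A weak equivalence $f:A\to A'$ induces an isomorphism $f^*:\Lambda(A')\to\Lambda(A)$.*
2. *If $\iota A\simeq\iota S$, then $H^4(|A|;R)=D(|A|)\oplus\Lambda(A)$.*
3. *The subgroup $\Lambda(A)$ is invariant under every strict action on $A$, of any variance.*

*Proof.* (1) The map $f^*$ is an isomorphism on cohomology and clearly sends $\Lambda(A')$ into $\Lambda(A)$. Conversely, suppose $f^*c\in\Lambda(A)$, and let $s':P\to A'$ be strict. Since $P$ is cofibrant and $A$ is fibrant, there is a strict $s:P\to A$ with $fs=s'$ in the homotopy category. Then $s'^*c=s^*f^*c=0$. So $c\in\Lambda(A')$.

(2) By (1) and Lemma 5.1, we may take $A=S$. The only strict functor $P\to B^4R$ is constant, so $y\in\Lambda(S)$. The inclusion of the factor $P\to S$ pulls $rx^2+r'y$ back to $rx^2$, which vanishes only if $r=0$. Hence $\Lambda(S)=R\,y$.

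(3) Let $g$ act by $a_g:A^\varepsilon\to A$, and let $\theta_A:|A|\simeq|A^\varepsilon|$ be the natural equivalence from (F1). Then $g$ acts on $|A|$ by $|a_g|\circ\theta_A$. For a strict $s:P\to A$, naturality gives
$$|a_g|\circ\theta_A\circ|s|\simeq|a_g\circ s^\varepsilon|\circ\theta_P .$$
Since $P^\varepsilon=P$, the composite $a_g\circ s^\varepsilon$ is again a strict functor $P\to A$. So $s^*g^*c=0$ for every $c\in\Lambda(A)$. ∎

### A weak action that violates the invariant

**Lemma 5.3.** *For every variance on $H$, there is a weak action of $H$ on $\iota S$ with that variance such that $h^*x^2=x^2$ and $h^*y=y+x^2$.*

*Proof.* Since $P$ equals all its duals, identity maps give it a strict action of $H$ with the prescribed variance. This action fixes the object of $P$. Hence $|P|$ is a pointed $H$-space, and the Borel fibration
$$|P|\to Y=|P|_{hH}\to BH$$
has a section.

Let $\mathbb Z^w$ be the $H$-module $H_2(|P|;\mathbb Z)$, on which $H$ acts by signs. The relative Serre spectral sequence
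$$H^p\big(H;\widetilde H^q(|P|;\mathbb Z^w)\big)\ \Longrightarrow\ H^{p+q}(Y,BH;\mathbb Z^w)$$
vanishes for $q<2$. Therefore
$$H^2(Y,BH;\mathbb Z^w)\cong\mathrm{Hom}_H(\mathbb Z^w,\mathbb Z^w).$$
The identity homomorphism gives a class $\tilde x\in H^2(Y;\mathbb Z^w)$ that restricts to $x$ on the fibre.

The module $\mathbb Z^w\otimes\mathbb Z^w$ is trivial, so $\tilde x^2$ defines a class in $H^4(Y;R)$ with constant coefficients. Represent it by a map $Y\to K(R,4)$. This amounts to an equivariant map $|P|\to K(R,4)$, with trivial action on the target. Composing with $\iota P\to|P|$ gives an equivariant map
$$q:\iota P\to K(R,4)$$
whose underlying cohomology class is $x^2$.

Let $H$ act on $V=R\oplus R$ by $h(r,r')=(r,r+r')$. This is well defined by the choice of $R$. The first projection $V\to R$ is invariant. Form the pullback of $(\infty,n)$-categories with weak action
$$X=\iota P\times_{K(R,4)}K(V,4).$$

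Forgetting the action preserves pullbacks, and $K(V,4)\simeq K(R,4)\times K(R,4)$. So the underlying object of $X$ is $\iota P\times K(R,4)\simeq\iota S$. Under this identification, the equivariant map $|X|\to K(V,4)$ has components $(x^2,y)$. The formula for the action on $V$ now gives $h^*x^2=x^2$ and $h^*y=y+x^2$. ∎

**Proof of Theorem A(3).** Let $X$ be the weak $\chi|_H$-action of Lemma 5.3. Suppose $X$ is equivariantly equivalent to $\iota A$, where $A$ is a strict $n$-category with a strict $\chi|_H$-action.

By Lemma 5.2, the subgroup $R\,x^2\subset H^4(|X|;R)$ has an $H$-invariant complement $\Lambda$. This complement contains an element $c=y+rx^2$ for some $r\in R$. Then
$$x^2=h^*c-c\in\Lambda\cap R\,x^2=0 .$$
This is impossible, since $R\ne0$. So $X$ has no strict model.

To pass from $H$ to $G$, apply to $X$ the left adjoint of restriction $\mathcal C_n^\chi\to\mathcal C_n^{\chi|_H}$. By the Kan extension formula, the result $X'$ has underlying object
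$$\coprod_{gH\in G/H}X^{\chi(g)}\ \simeq\ \iota\Big(\coprod_{G/H}S\Big).$$
Thus $X'$ is a weak $\chi$-action on a strict $n$-category. The unit $X\to X'$ is the $H$-equivariant inclusion of one summand.

Suppose $X'\simeq\iota A'$ equivariantly, where $A'$ has a strict $\chi$-action. The objects of $A'$ corresponding to that summand span an $H$-stable full sub-$n$-category $A$. Then $\iota A\simeq X$ equivariantly for $H$, which we have just excluded. ∎

**End of the proof of Theorem B.** The proof of Theorem A(1) used the hypothesis $n\le3$ only through full faithfulness of $(\mathrm{Str}_n)_\infty\to\mathcal W_n$. By Theorem A(3), that functor is therefore not fully faithful for any $n\ge4$. ∎

In particular, whichever dimensions are to be reversed, the strict 4-category $B^2\mathbb N\times B^4(\mathbb Z/2)$ carries a weak duality involution that cannot be made strict on any strict model.
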